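\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Num}[Thm]{}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\LL}{\mathbb L}
\newcommand{\Sp}{\mathbb S}
\newcommand{\CP}{\mathbb{C}\mathrm P}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\Claim}[1]{\par\medskip\noindent\emph{Claim #1}}

\begin{document}
\title{\bf Involutions of compact projective planes\\ and the manifold problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Consider a compact connected projective plane of finite dimension that
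admits a continuous collineation of order two. We prove that Quinn's
resolution obstruction vanishes for its lines, so that its point space is
a topological manifold. If the collineation is a Baer involution, the
lines are spheres.
\end{abstract}

\section{Introduction}

In 1983 R.~L\"owen proved the following theorem \cite{Lo}.
{\em In a compact connected projective plane of finite dimension, the
point space and the lines are generalized manifolds, and the lines are
homotopy equivalent to $\Sp^m$ with $m\in\{1,2,4,8\}$.}
The question whether these spaces are manifolds dates from the 1950s. It
is the form that Hilbert's fifth problem takes in topological geometry.
The answer is yes for $m\leq2$. For $m=4,8$ the main tool has been
Szenthe's theorem, of which Hofmann and Kramer gave a complete proof in
\cite{HK}: an open orbit of a closed collineation group, on a line or on
the point space, is a manifold. This requires a group of dimension at
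least $m$. We show that for the point space a group of order two is enough.

\medskip\noindent\textbf{Theorem A}
{\em Suppose that a compact connected projective plane of finite dimension
admits a continuous collineation of order $2$. Then its point space, its
line space and its flag space are closed topological manifolds.}

\medskip\noindent
Such a collineation is either a reflection or a Baer involution. In the
second case we obtain more. The following was known for $m\leq4$.

\medskip\noindent\textbf{Theorem B}
{\em If a compact connected projective plane of finite dimension admits a
continuous Baer involution, then its lines are homeomorphic to spheres.}

\medskip\noindent
The obstacle in both theorems is Quinn's index $i(L)\in1+8\ZZ$ of a
generalized manifold $L$. Homotopy theory does not detect it: every value
occurs for some generalized manifold homotopy equivalent to $\Sp^8$
\cite{BFMW}. We detect it by a fixed point formula. To a space $X$ with an
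involution we attach a $\ZZ[\frac12]$-module $W(X)$, and to a closed
oriented generalized manifold a class $[X]\in W(X)$ which refines its
equivariant signature.

\medskip\noindent\textbf{Theorem C}
{\em Let $L\simeq\Sp^m$ be a closed generalized manifold, where $m$ is a
positive multiple of $4$. Let $E\to L$ be a fiber bundle whose fiber is a
closed connected orientable generalized manifold of dimension divisible by
$4$. Let $\sigma$ be an orientation preserving involution of $E$ that maps
each fiber to itself and whose fixed set $E^\sigma$ is an ENR. Then
$W(E)\cong W(E^\sigma)$, and $[E]$ is divisible by $i(L)$.}

\medskip\noindent
A reflection gives such a bundle in which one fixed component contributes
$\pm1$ to the signature, whence $i(L)=1$. For a Baer involution we compare
two Radon transforms instead.

We do not solve the manifold problem for planes without involutions. Nor
do we decide whether a reflection forces the lines themselves to be
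manifolds. Earlier work and the origins of the method are discussed in
Section~\ref{History}.

\medskip\noindent\textbf{Conventions and Terminology}
Maps and collineations are continuous. A \emph{generalized $n$-manifold} is
a euclidean neighborhood retract (ENR) with the integral local homology of
$\RR^n$. It is \emph{closed} if it is compact. A \emph{$\sigma$-space} is
an ENR $X$ with a map $\sigma$ such that $\sigma^2=\id$, and $X^\sigma$ is
the fixed set. If no involution is specified, then $\sigma=\id$. No
tameness of $\sigma$ is assumed. Sheaves are sheaves of real vector spaces,
and all functors are derived. We write $\RR_X$ for the constant sheaf,
$\omega_X$ for the dualizing complex and $D$ for Verdier duality, see
\cite{KS} Ch.~III. We put $\Lambda=\ZZ[\frac12]$.

\section{Some Witt theory of involutions}

The categories used in this section and the idea of Lemma~\ref{Cutoff} come
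from the proof of the Hilbert--Smith conjecture in \cite{OAI}. We twist
their duality by an involution.

\begin{Num}\textbf{The categories $T(X)$.}
Let $X$ be an ENR. In the bounded derived category of sheaves on $X$, let
$T_0(X)$ be the full triangulated subcategory generated by the objects
$f_*\RR_Y$, where $Y$ is a compact polyhedron and $f:Y\to X$ is any map.
Let $T(X)$ be its closure under direct summands. Objects of $T(X)$ have
compact support. If $X$ is compact, then $X$ is a retract of a compact
polyhedron, and so $\RR_X\in T(X)$.

We have $Df_*\RR_Y=f_*\omega_Y$, and $\omega_Y$ is built in finitely many
steps from constant sheaves on simplices. Hence $D$ preserves $T(X)$.
Biduality holds for constructible complexes on $Y$, hence for the
generators, and hence on $T(X)$. Every map $g:X\to X'$ induces a functor
$g_*=g_!:T(X)\to T(X')$ which commutes with $D$. It is fully faithful if
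$g$ is an open or a closed embedding.
\end{Num}

\begin{Lem}\label{Cutoff}
Let $C\subseteq O\subseteq X$, with $C$ closed and $O$ open. For every
$A\in T_0(X)$ there is a morphism $A'\to A$ with $A'\in T_0(O)$ which is an
isomorphism near $C$. Moreover, $T(O)$ consists of all objects of $T(X)$
with support in $O$.
\end{Lem}
\begin{proof}
There are no nonzero morphisms between objects with disjoint supports. So
if $A'\to A$ is an isomorphism near $C$, then every morphism into $A$ from
an object supported in $C$ factors through $A'$.

For $A=f_*\RR_Y$, choose a compact polyhedral neighborhood of $f^{-1}(C)$
inside $f^{-1}(O)$, with interior $Y'$, and put $A'=f_*\RR_{Y'}$ (extension
by zero). Suppose that $A$ is the cone of $A_1\to A_2$ and that the
assertion holds for $A_1$ and $A_2$. Choose $A_1'$ for $C$, and then $A_2'$
for $C\cup\supp A_1'$. The morphism $A_1'\to A_2$ factors through $A_2'$,
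and the cone of $A_1'\to A_2'$ serves as $A'$. This proves the first
assertion.

If $N\in T(X)$ is supported in $O$, write it as a summand of some
$A\in T_0(X)$ and take $C=\supp N$. Then $N\to A$ factors through $A'$, so
$N$ is a summand of $A'$.
\end{proof}

\begin{Num}\textbf{Witt groups.}
Let $X$ be a $\sigma$-space. A \emph{form of degree $n$} is an object
$A\in T(X)$ with a symmetric isomorphism $A\to\sigma^*DA[-n]$. Equivalently,
it is a nondegenerate pairing $A\otimes\sigma^*A\to\omega_X[-n]$ which is
unchanged if we apply $\sigma^*$ and interchange the factors. Let $W_n(X)$
be Balmer's Witt group of these forms, \emph{tensored with $\Lambda$}. For
an invariant open set $U$ we define $W_n(X,U)$ in the same way from the
Verdier quotient $T(X)/T(U)$. We use three general facts. They apply
because our categories are $\RR$-linear subquotients of derived categories.
\begin{description}
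\item[(W1)] A form $A$ has class $0$ if it has a \emph{Lagrangian}. This
means a morphism $\alpha:N\to A$ such that $N\to A\to\sigma^*DN[-n]$ extends
to an exact triangle, the second arrow being the form followed by the dual
of $\alpha$. See \cite{Ba2} \S2.
\item[(W2)] There is a long exact sequence
$W_n(U)\to W_n(X)\to W_n(X,U)\to W_{n-1}(U)$, natural for exact duality
preserving functors. The boundary of a form is the cone of a symmetric
morphism which lifts it. See \cite{Ba1} and \cite{BW} Theorem~2.1.
\item[(W3)] A fully faithful exact duality preserving functor induces an
isomorphism on Witt groups tensored with $\Lambda$, provided that every
object of the target is a summand of an object in the image. See
\cite{HS} Appendix~A.
\end{description}
Equivariant maps induce homomorphisms $g_*$. The shift $A\mapsto A[2]$
makes the groups $4$-periodic, and we write $W(X)$ for any of the groups
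$W_{4k}(X)$. The signature gives $W(\pt)=\Lambda$, while $W_n(\pt)=0$ if
$4\nmid n$. Let $\deg:W(X)\to\Lambda$ be induced by $X\to\pt$. A fixed point
$p$ determines a \emph{point class} $[p]\in W(X)$ with $\deg[p]=1$.
\end{Num}

\begin{Lem}\label{Homology}
Equivariantly homotopic maps induce the same homomorphism on $W_*$. Every
cover $X=U\cup V$ by invariant open sets has a natural Mayer--Vietoris
sequence.
\end{Lem}
\begin{proof}
For a form $A$ on $X$, the restriction
$A\boxtimes\RR_{[0,1]}\to A\boxtimes\RR_{\{0,1\}}$ is a Lagrangian for the
difference of the two copies of $A$ at the ends of $X\times[0,1]$. This
gives homotopy invariance.

By (W2) it remains to show that $W_*(U,U\cap V)\to W_*(X,V)$ is bijective.
We apply (W3) to the functor $T(U)/T(U\cap V)\to T(X)/T(V)$. By
Lemma~\ref{Cutoff} with $C=X-V$ and $O=U$, every object of $T_0(X)$ becomes
isomorphic to one in the image. The functor is fully faithful if every
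morphism $A\to N$ with $A\in T(U)$ and $N\in T(V)$ factors through
$T(U\cap V)$, see \cite{KS} \S1.6. To check this we may assume that
$N\in T_0(V)$. Apply Lemma~\ref{Cutoff} in the space $V$, with
$C=V\cap\supp A$ and $O=U\cap V$. The cone of $N'\to N$ has compact support
disjoint from $\supp A$, so $A\to N$ factors through $N'$.
\end{proof}

On compact ENRs with trivial involution, $W_*$ is therefore a homology
theory. Rationally, a homology theory is ordinary homology tensored with its
coefficients, and a natural transformation of homology theories is
determined by its effect on coefficients \cite{Do}. In particular there is
a natural transformation
\[
\ch:W_n(X)\longrightarrow\bigoplus_{k\equiv n\ (4)}H_k(X;\QQ)
\]
which extends $\Lambda\subseteq\QQ$ and is rationally an isomorphism.

\begin{Thm}[Localization]\label{Localization}
Let $X$ be a compact $\sigma$-space such that $X^\sigma$ is an ENR. Then
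$W_*(X^\sigma)\to W_*(X)$ is an isomorphism.
\end{Thm}
\begin{proof}
If $U$ is the disjoint union of open sets $O$ and $\sigma O$, then the part
over $O$ of any form on $U$ is a Lagrangian, so $W_*(U)=0$. Invariant open
subsets of $U$ are of the same type. By Mayer--Vietoris, $W_*$ vanishes on
finite unions of such sets. Since supports are compact, it vanishes on every
invariant open subset of $X-X^\sigma$. Another application of
Mayer--Vietoris gives $W_*(U)\cong W_*(X)$ for every invariant open
$U\supseteq X^\sigma$.

Because $X$ and $X^\sigma$ are ENRs, $X$ is an equivariant ENR \cite{Ja}.
So we can choose $U$ with an equivariant retraction $U\to X^\sigma$ which
is equivariantly homotopic, in $X$, to the inclusion. The retraction gives
injectivity and the homotopy gives surjectivity.
\end{proof}

We identify $W(X)$ with $W(X^\sigma)$ whenever the theorem applies. This is
compatible with equivariant maps.

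Let $X$ be a closed oriented generalized manifold of dimension
$n\equiv0\pmod4$, and suppose that $\sigma$ preserves the orientation. Then
$\RR_X\cong\omega_X[-n]$ is a form. We call its class $[X]\in W(X)$ the
\emph{signature class}. Up to sign, $\deg[X]$ is the signature of
$(a,b)\mapsto\int_Xa\cup\sigma^*b$ on $H^{n/2}(X;\RR)$. If $X$ is connected,
every form on an even shift of $\RR_X$ is a nonzero real multiple of the
orientation form, so its class is $\pm[X]$.

\begin{Lem}\label{Classes}
Signature classes have the following properties.
\begin{enumerate}
\item[(a)] For a map $g:M\to X$ from a closed oriented manifold, $g_*[M]$
depends only on the oriented bordism class of $g$. The projection
$M\times V\to M$ sends $[M\times V]$ to $\pm\sign(V)[M]$. (Here $\sigma=\id$.)
\item[(b)] Let $g:Z\to X$ be an equivariant map between connected spaces
with signature classes. Suppose that $g$ is a homeomorphism over the
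complement of a closed invariant set $S\neq X$. Then $g_*[Z]=\pm[X]+[N]$ for
a form on the cone $N$ of $\RR_X\to g_*\RR_Z$. If $S$ is finite, then $[N]$
is a combination of the classes of the fixed points in $S$.
\item[(c)] If $n$ is a positive multiple of $4$, then $W(\Sp^n)$ has the basis
$[\pt],[\Sp^n]$, and $\ch[\Sp^n]$ is a generator of $H_n(\Sp^n;\ZZ)$.
\end{enumerate}
\end{Lem}
\begin{proof}
(a) For a bordism $Y$, the morphism $\RR_Y\to\RR_{\partial Y}$ is a
Lagrangian. The direct image of $\RR_{M\times V}$ on $M$ is
$\RR_M\otimes H^*(V;\RR)$ with the product form.

(b) The map $g$ has degree $\pm1$. Hence the form on $g_*\RR_Z$ pulls back
to $\pm$ the form on $\RR_X$, which therefore splits off orthogonally. The
complement $N$ is supported in $S$. If $S$ is finite, $[N]$ comes from
$W(S)=W(S^\sigma)$.

(c) Cover $\Sp^n$ by the complements of the poles, and let $H$ be the open
northern hemisphere. Modulo objects supported away from the north pole, a
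form on $\RR_{\Sp^n}$ is represented by a nonzero multiple of
$\RR_H\to\RR_{\overline H}$. By (W2), its Mayer--Vietoris boundary is a form
on $\RR_{\Sp^{n-1}}$. After $n$ steps we reach a form of rank one at each
point of $\Sp^0$. Its class lies in the reduced group, so it is
$\pm(1,-1)$. Finally, $\deg[\Sp^n]=0$.
\end{proof}

We call an equivariant map $\pi:E\to X$ of compact $\sigma$-spaces an
\emph{admissible bundle} if it is a fiber bundle whose fiber is a closed
connected generalized manifold of dimension $d\equiv0\pmod4$, and if it
carries a $\sigma$-invariant fiberwise orientation. The local
trivializations need not be equivariant.

\begin{Lem}[Transfer]\label{Transfer}
For an admissible bundle, $\pi^*$ induces homomorphisms
$\pi^\sharp:W_*(X)\to W_*(E)$. They commute with direct images in cartesian
squares, and $\pi^\sharp[X]=\pm[E]$ whenever $[X]$ is defined. Moreover:
\begin{enumerate}
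\item[(a)] If the fiber is homotopy equivalent to $\Sp^d$, $d>0$, then
$\pi_*\pi^\sharp=0$.
\item[(b)] Suppose that $X^\sigma=X$ and that $E^\sigma$ is an ENR. Let
$t:H_*(X;\QQ)\to H_*(E^\sigma;\QQ)$ correspond to $\pi^\sharp$ under $\ch$.
Then the transpose $t^*:H^*(E^\sigma;\QQ)\to H^*(X;\QQ)$ is
$H^*(X;\QQ)$-linear.
\end{enumerate}
\end{Lem}
\begin{proof}
By proper base change, $\pi^*f_*\RR_Y$ is the direct image of the constant
sheaf on the compact ENR $Y\times_XE$. So $\pi^*$ maps $T(X)$ to $T(E)$.
The constant sheaf on the fiber is cohomologically constructible. Hence
$\pi^!\cong\pi^*[d]$ by \cite{KS} 3.4.4 and the orientation, that is,
$D\pi^*\cong\pi^*D[d]$. Thus $\pi^*$ takes forms to forms. Proper base
change also gives the assertion about cartesian squares, and
$\pi^*\RR_X=\RR_E$.

(a) In the triangle $A\to\pi_*\pi^*A\to A[-d]$ the second arrow is
integration over the fiber, which is dual to the first. So the first arrow
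is a Lagrangian.

(b) The transfers $W_*(Y\times X)\to W_*(Y\times E)=W_*(Y\times E^\sigma)$
form a natural transformation of homology theories in $Y$, by the naturality
in (W2). Rationally it is therefore $\id\otimes t$. Take $Y=X$. The pullback
of $X\times E\to X\times X$ along the diagonal $\Delta$ is $\pi$, whence
$(\pi,\id)_*\circ t=(\id\otimes t)\circ\Delta_*$. Now transpose.
\end{proof}

\begin{Lem}[The Exchange Lemma]\label{Exchange}
Let $L\simeq\Sp^m$ be a closed generalized manifold, where $m$ is a positive
multiple of $4$. Let $\sigma$ exchange the factors of $L\times L$. Then
$[L\times L]$ is a multiple of a point class.
\end{Lem}
\begin{proof}
Embed $L$ in $\RR^{d-3}\subseteq\RR^d$ with $d$ large. Then $L$ has a mapping
cylinder neighborhood $N$ by \cite{Q1} Theorem~3.1.1. This is a compact
manifold with a retraction $r:N\to L$ whose fibers are cones, so
$r_*\RR_N=\RR_L$. Its boundary $\partial N\simeq N-L$ is simply connected by
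general position. Choose a smooth embedding of $\Sp^m$ in the interior of $N$
which is a homotopy equivalence. The complement of a tubular neighborhood is
a simply connected $h$-cobordism. Hence $N$ is homeomorphic to the product of
$\Sp^m$ and a disk, and it has a homeomorphism $h$ of degree $-1$ on $H_m(N)$.

The two evaluation maps define a form $\eta$ on $\RR_N\boxtimes D\RR_N$ for
the exchange involution of $N\times N$. No choices enter, so $(h\times h)_*$
fixes $[\eta]$. By Theorem~\ref{Localization} and Lemma~\ref{Classes}(c),
$W(N\times N)=W(N)$ has the basis $[\pt],[\Sp^m]$, and $h$ changes the sign
of the second element. Therefore $[\eta]$ is a multiple of $[\pt]$. But
$(r\times r)_*\eta$ is a form on
$\RR_L\boxtimes D\RR_L\cong\RR_{L\times L}[m]$, so its class is
$\pm[L\times L]$.
\end{proof}

\section{A divisibility result for Quinn's index}

\begin{Num}\label{Recognition}\textbf{Recognizing manifolds.}
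Quinn \cite{Q2,Q3} assigns to a connected generalized manifold $X$ of
dimension at least $4$ an integer $i(X)\equiv1\pmod8$. It is unchanged by
passing to a connected open subset, and $i(X\times Y)=i(X)i(Y)$. By his
resolution theorem and Edwards' approximation theorem \cite{Da}, a connected
generalized manifold of dimension at least $5$ is a manifold if it has index
$1$ and the disjoint disks property. A product of two generalized manifolds,
each of dimension at least $3$, has this property \cite{Bass}. Thus:
\begin{center}
\emph{If $\dim X,\dim Y\geq4$ and $i(X)=i(Y)=1$, then $X\times Y$ is a
manifold.}
\end{center}
\end{Num}

\begin{Num}\textbf{Controlled surgery.}
We recall what we need from \cite{Q2,Q3}, \cite{BFMW} \S\S1--2, \cite{Fe} and
\cite{PQR}. Let $\LL$ be the surgery spectrum of the trivial group, with
$\pi_j\LL=\ZZ,0,\ZZ/2,0$ for $j\equiv0,1,2,3\pmod4$ and $j\geq0$. Let $X$ be
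a closed connected oriented generalized manifold and $Z$ a closed simply
connected manifold. A normal map $g:M\to X\times Z$ of degree one from a
closed topological $n$-manifold has an obstruction $\theta(g)\in H_n(X;\LL)$.
\begin{description}
\item[(S1)] The obstruction is natural in the control space, and its image
in $H_n(\pt;\LL)$ is the ordinary simply connected surgery obstruction. It is
additive under composition and obeys the product formula. In particular,
crossing with $\CP^4$ acts by periodicity.
\item[(S2)] If $Z$ is a point and $n\geq4$, then $i(X)=1-8k$, where $k$ is the
image of $\theta(g)$ in $H_n(X;\pi_0\LL)=\ZZ$.
\item[(S3)] If $n\geq5$ and $\theta(g)=0$, then for every $\delta>0$ the map
$g$ is normally bordant to a $\delta$-homotopy equivalence, with distances
measured in $X$.
\item[(S4)] Suppose that $n\geq5$ and $H_{n+1}(X;\LL)=0$. For $\varepsilon>0$
there is $\delta>0$ with the following property. If $M$ is a closed
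$n$-manifold with a $(\delta,1)$-connected map to $X$, then every
$\delta$-homotopy equivalence $M'\to M$ of closed manifolds with trivial normal
invariant is $\varepsilon$-homotopic to a homeomorphism
(\cite{PQR} Theorem~1).
\end{description}
The sign in (S2) is a matter of convention. Theorems A and B depend only on
the fact that $i(X)=1$ if and only if $k=0$.
\end{Num}

\begin{Thm}\label{Index}
Let $L$ be a closed generalized manifold and $f:\Sp^m\to L$ a homotopy
equivalence, where $m$ is a positive multiple of $4$. Then
$[L]=\pm i(L)\,f_*[\Sp^m]$ in $W(L)$.
\end{Thm}
\begin{proof}
We view $f$ as a normal map. Its ordinary surgery obstruction vanishes, so
$\theta(f)=(k,0)$ in $H_m(L;\LL)=\pi_0\LL\oplus\pi_m\LL$, where $i(L)=1-8k$.
Taking connected sums with the Milnor $8$-manifold, we find a normal map
$\varphi:V\to\CP^4$ with obstruction $-k$. Then $\sign(V)=i(L)$. Consider the
composite
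\[
g:\Sp^m\times V\xrightarrow{\ \id\times\varphi\ }\Sp^m\times\CP^4
\xrightarrow{\ f\times\id\ }L\times\CP^4 .
\]
By (S1), $\theta(g)=(-k,0)+(k,0)=0$ in $\pi_8\LL\oplus\pi_{m+8}\LL$.

\Claim{1. There are a closed manifold $M$ and $\delta_\nu$-homotopy
equivalences $h_\nu:M\to L\times\CP^4$, normally bordant to $g$, such that
$\delta_\nu\to0$ and the first components $q_\nu:M\to L$ converge uniformly
to a map $q$.}
By (S3) there are such equivalences $h_\nu:M_\nu\to L\times\CP^4$, with
$\delta_\nu$ as small as we like. The composite of $h_{\nu+1}$ and a
controlled homotopy inverse of $h_\nu$ has trivial normal invariant. Also
$H_{m+9}(L;\LL)=0$. If the $\delta_\nu$ decrease fast enough, (S4) gives
homeomorphisms $M_{\nu+1}\to M_\nu$ under which $q_{\nu+1}$ and $q_\nu$ are
$2^{-\nu}$-close. We use them to identify all the $M_\nu$.

\Claim{2. Let $z$ generate $H^2(M;\ZZ)$. Then $1,z,\dots,z^4$ define an
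isomorphism $\bigoplus_{a=0}^4\RR_L[-2a]\to q_*\RR_M$.}
The stalk cohomology of $q_*\RR_M$ at $p$ is the direct limit of
$H^*(q^{-1}U;\RR)$ over the neighborhoods $U$ of $p$. Given $U$, choose open
neighborhoods $U\supseteq U_1\supseteq U_2\supseteq U_3$, each containing the
closure of the next, with $U_2$ contractible in $U_1$. For large $\nu$, the
map $h_\nu$ and its inverse factor the inclusion $q^{-1}U_3\to q^{-1}U$ up to
homotopy as
\[
q^{-1}U_3\to U_2\times\CP^4\to U_1\times\CP^4\to q^{-1}U .
\]
Hence every class on $q^{-1}U$ restricts to a polynomial in $z$ on
$q^{-1}U_3$. The last map also shows that $1,z,\dots,z^4$ are linearly
independent on $q^{-1}U$. This proves the claim.

\medskip
The form on $q_*\RR_M$ is nondegenerate on cohomology sheaves, where it pairs
the degrees $a$ and $8-a$. So it is nondegenerate on the summand
$\RR_L[-4]$. The orthogonal complement has constant cohomology sheaves in
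degrees $0,2,6,8$, and its truncation below degree $4$ is a Lagrangian.
Therefore $q_*[M]=\pm[L]$. On the other hand, $q$ is homotopic to $q_\nu$ for
large $\nu$. Lemma~\ref{Classes}(a) now gives
$q_*[M]=\pm\sign(V)f_*[\Sp^m]$.
\end{proof}

In the situation of Theorem~C, the bundle $\pi:E\to L$ is admissible and
$[E]=\pm\pi^\sharp[L]$. Thus Theorem~C follows from
Theorems~\ref{Localization} and~\ref{Index}. Note that an index which is a
unit in $\Lambda$ equals $1$, because it is congruent to $1$ modulo $8$.

\section{The proof of Theorem A for reflections}

\begin{Num}\label{Planes}\textbf{Compact planes.}
A compact projective plane has a compact Hausdorff point space $P$ and line
space $P^*$, such that joining and intersecting are continuous. From now on
$P$ is connected and of finite covering dimension. Let
$F\subseteq P\times P^*$ be the flag space, $L_u\subseteq P^*$ the pencil of
lines through a point $u$, and $K$ a line with one point removed. The
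following facts, and their duals, can be found in \cite{Lo},
\cite{CPP} Ch.~5 and \cite{Kr1}.
\begin{description}
\item[(P1)] All lines and pencils are homeomorphic, and they are homogeneous.
They are closed generalized $m$-manifolds homotopy equivalent to $\Sp^m$, with
$m\in\{1,2,4,8\}$. If $K$ is a manifold, they are spheres. This is the case
for $m\leq2$.
\item[(P2)] The complement of a line in $P$ is homeomorphic to $K\times K$.
The projections $F\to P$ and $F\to P^*$ are fiber bundles.
\item[(P3)] For $m\geq2$ we have $P\simeq\Sp^m\cup e^{2m}$, and a line
represents the bottom cell. There are generators $x\in H^m(P;\ZZ)$ and
$y\in H^m(P^*;\ZZ)$ with
\[
H^*(P;\ZZ)=\ZZ[x]/(x^3),\qquad
H^*(F;\ZZ)=\ZZ[x,y]/(x^3,\,y^3,\,x^2+xy+y^2).
\]
\end{description}
Let $\sigma$ be a collineation of order $2$. By Baer's theorem
(\cite{HP} Theorem~4.3), either $\sigma$ has a center and an axis, or it is a
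\emph{Baer involution}: its fixed elements form a subplane, every point lies
on a fixed line and every line contains a fixed point. In the first case the
center is not on the axis. Otherwise $\sigma$ would have exactly one fixed
point on some invariant line, which contradicts Smith theory. So $\sigma$ is
then a \emph{reflection}.

By (P1) and (P2), Theorems A and B hold for $m\leq2$. We assume that
$m\in\{4,8\}$. Since $\sigma^*x=\pm x$, the involution preserves the
orientation of $P$, and $\deg[P]=\pm1$.
\end{Num}

\begin{Num}\label{Blowup}\textbf{Blowing up points.}
For distinct points $u,v$ we put
\begin{align*}
P_u&=\{(p,M)\in P\times L_u\mid p\in M\},\\
P_{uv}&=\{(p,M,N)\in P\times L_u\times L_v\mid p\in M\cap N\}.
\end{align*}
The map $P_u\to L_u$ is a bundle whose fibers are lines, and $P_u\to P$ is a
homeomorphism over $P-\{u\}$. Consider the projections
\[
P\xleftarrow{\ \alpha\ }P_{uv}\xrightarrow{\ \beta\ }L_u\times L_v .
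\]
Here $\alpha$ is a homeomorphism over $P-\{u,v\}$. Since distinct lines meet
in one point, $\beta$ is a homeomorphism over the complement of the point
$(uv,uv)$. The space $P_{uv}$ is the union of an open subset of $P_u$ and an
open subset of $P_v$, which meet in the connected set $P-\{u,v\}$. So it is a
closed connected orientable generalized manifold.

If $\{u,v\}$ is $\sigma$-invariant, then $\alpha$ and $\beta$ are equivariant
of degree $\pm1$, and hence $\sigma$ preserves all three orientations. By
Lemma~\ref{Classes}(b),
\begin{equation}\label{Compare}
\alpha_*[P_{uv}]\equiv\pm[P],\qquad \beta_*[P_{uv}]\equiv\pm[L_u\times L_v].
\end{equation}
The first congruence is modulo the classes of the fixed points in $\{u,v\}$,
and the second is modulo the class of $(uv,uv)$. If $v=\sigma u$, then
identifying $L_v$ with $L_u$ by $\sigma$ turns the involution of
$L_u\times L_v$ into the exchange of the factors.
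\end{Num}

\begin{Thm}\label{Reflection}
If the plane admits a reflection $\sigma$, then its lines have index $1$, and
$P$, $P^*$ and $F$ are manifolds.
\end{Thm}
\begin{proof}
Let $c$ be the center and $\ell$ the axis. The fixed points are $c$ and the
points of $\ell$. The fixed lines are $\ell$ and the lines through $c$. By
Theorem~\ref{Localization} we may write
\[
[P]=s[c]+\vartheta,\qquad s\in\Lambda,\quad\vartheta\in W(\ell).
\]
We apply (\ref{Compare}) to three pairs of points.

\Claim{1. The class $\vartheta$ is a multiple of a point class.}
Let $u$ be a point which is not fixed, and put $v=\sigma u$. Then $\alpha$
identifies $P_{uv}^\sigma$ with $\{c\}\cup\ell$, and $[P_{uv}]$ with $\pm[P]$.
The map $\beta$ takes $\ell$ homeomorphically onto the fixed set
$\{(M,\sigma M)\mid M\in L_u\}$ of $L_u\times L_v$. The claim follows from
(\ref{Compare}) and Lemma~\ref{Exchange}.

\Claim{2. We have $[L_a]=0$ for every $a\in\ell$.}
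We use the pair $\{c,a\}$. The involution is trivial on $L_c$ and preserves
the orientation of $L_c\times L_a$, so $[L_a]$ is defined. The fixed set of
$L_a$ consists of the two lines $\ell$ and $ca$. Since $H^{m/2}(L_a)=0$, we
have $\deg[L_a]=0$. So the coefficients of $[L_a]$ at these two fixed points
are $\varrho$ and $-\varrho$, for some $\varrho\in\Lambda$. The transfer along
$L_c\times L_a\to L_a$ shows that the component of $[L_c\times L_a]$ on
$L_c\times\{\ell\}$ is $\pm\varrho[L_c]$.

The fixed set of $P_{ca}$ has three components,
\[
\{(p,cp,\ell)\mid p\in\ell\},\qquad\{c\}\times L_c\times\{ca\},\qquad
\{(a,ca,ca)\}.
\]
The first is mapped homeomorphically onto $\ell$ by $\alpha$ and onto
$L_c\times\{\ell\}$ by $\beta$. The other two are mapped to points by $\alpha$
and into $L_c\times\{ca\}$ by $\beta$. Hence (\ref{Compare}) gives
$\vartheta\equiv\pm\varrho[\ell]$ modulo point classes. By
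Theorem~\ref{Index}, $[\ell]$ and $[\pt]$ are linearly independent in
$W(\ell)$. Claim~1 now forces $\varrho=0$.

\Claim{3. We have $s=0$.}
Let $a,b\in\ell$ be distinct. The class $[L_a\times L_b]$ is a transfer of
$\pm[L_a]$, so it vanishes. The fixed set of $P_{ab}$ consists of a copy of
$\ell$ and three isolated points. One of these is $(c,ca,cb)$. It is the only
preimage of $c$ under $\alpha$ and of $(ca,cb)$ under $\beta$, and neither
image is one of the exceptional points in (\ref{Compare}). Thus $\pm s$ is the
coefficient of $[L_a\times L_b]$ at $(ca,cb)$, which is $0$.

\medskip
It follows that $\deg\vartheta=\deg[P]=\pm1$. Now Theorem~C applies to
$P_c\to L_c$ and shows that $[P_c]$ is divisible by $i(L_c)$. By
Lemma~\ref{Classes}(b), its image in $W(P)=\Lambda[c]\oplus W(\ell)$ has the
second component $\pm\vartheta$. So $i(L_c)$ divides $1$ in $\Lambda$, and
$i(K)=i(L_c)=1$. By \ref{Recognition}, $K\times K$ and $K\times K\times K$
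are manifolds. By (P1) and (P2), so are $P$, $P^*$ and $F$.
\end{proof}

\section{The proof of Theorem B}

Let $\sigma$ be a Baer involution. Let $B=P^\sigma$, $B^*$ and $F_0$ be the
point, line and flag spaces of the fixed subplane, and let $K_0$ be one of its
lines with a point removed. A point $u\notin B$ lies on exactly one fixed line
$M$, and every other line through $u$ contains exactly one point of $B$. So
the map
\begin{equation}\label{Projection}
B\longrightarrow L_u,\qquad p\longmapsto up
\end{equation}
is a homeomorphism over $L_u-\{M\}$. Hence $K\cong K_0\times K_0$, the subplane
is connected, and its lines have dimension $m/2$. For $m=4$ this shows that
$K\cong\RR^4$, as is well known (\cite{Sa} 1.2).

For the rest of the proof let $m=8$, and put $j=i(K_0)$. By
\ref{Recognition} and (P1), it suffices to show that $j=1$.

The map (\ref{Projection}) has degree $\pm1$ and extends over $P-\{u\}$. So a
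generator of $H^8(P;\ZZ)$ restricts nontrivially to $B$, and it is therefore
fixed by $\sigma$. Thus $\sigma$ preserves the orientation of every fixed line.
Perspectivities show that all fixed lines and all pencils $L_a$ with $a\in B$
are equivariantly homeomorphic.

\begin{Lem}\label{BaerVanishing}
The signature class of every fixed line vanishes, and $[P]\in W(B)$ is a
multiple of a point class.
\end{Lem}
\begin{proof}
Let $\ch_8$ denote the component of $\ch$ in degree $8$. Take $u\notin B$ and
$v=\sigma u$. Then $\alpha$ identifies $P_{uv}^\sigma$ with $B$, and on the
fixed sets $\beta$ is the map (\ref{Projection}). By (\ref{Compare}) and
Lemma~\ref{Exchange}, we get $\ch_8[P]=0$ in $H_8(B;\QQ)$.

For $a\in B$ choose a homotopy equivalence $f_a:\Sp^4\to L_a^\sigma$. Since
$\deg[L_a]=0$, we have $[L_a]=\pm\varrho\,f_{a*}[\Sp^4]$, with
$\varrho\in\Lambda$ independent of $a$. Let $a,b\in B$ be distinct. Two
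applications of the transfer give
\[
[L_a\times L_b]=\pm\varrho^2(f_a\times f_b)_*[\Sp^4\times\Sp^4].
\]
Here $\ch_8[\Sp^4\times\Sp^4]\neq0$, by Lemma~\ref{Classes}(b) and (c) applied
to the collapse $\Sp^4\times\Sp^4\to\Sp^8$. The fixed set of $P_{ab}$ is the
corresponding blow-up $B_{ab}$ of the subplane. So $\alpha$ and $\beta$ have
degree $\pm1$ on the fixed sets, and (\ref{Compare}) gives
$\ch_8[L_a\times L_b]=0$. Hence $\varrho=0$, which proves the first assertion.

Now $[P_a]$ is a transfer of $\pm[L_a]=0$. The second assertion follows from
Lemma~\ref{Classes}(b) for $P_a\to P$.
\end{proof}

\begin{Num}\textbf{Two Radon transforms.}
Let $E=\{(p,M)\in P\times B^*\mid p\in M\}$. Then $E^\sigma=F_0$, and
$F_0\to B^*$ and $E\to B^*$ are admissible bundles, with fibers homotopy
equivalent to $\Sp^4$ and $\Sp^8$. Transfer followed by direct image defines
\begin{align*}
R&:W(B^*)\to W(F_0)\to W(B),\\
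R_\sigma&:W(B^*)\to W(E)\to W(P)=W(B).
\end{align*}
We orient $B$ and $B^*$ so that $\deg[B]=\deg[B^*]=1$. From here on,
$x\in H^4(B;\ZZ)$ and $y\in H^4(B^*;\ZZ)$ are the generators in (P3) for the
subplane. The \emph{coordinates} of $z\in W(B)$ are the rational numbers
$z_k=\langle x^k,\ch z\rangle$ for $k=0,1,2$. On $W(B^*)$ we use $y$ instead.

By (P3) and Lemma~\ref{Classes}(c), $W(B)$ is free over $\Lambda$, with a basis
$[\pt],e,w$. Here $e$ comes from the bottom cell and has the coordinates
$(0,1,0)$, while $w_0=0$ and $w_2=1$. In particular, an element is determined
by its coordinates. Let $[\pt],e^*,w^*$ be such a basis of $W(B^*)$.
\end{Num}

\begin{Lem}\label{Values}
The two transforms take the following values.
\begin{gather*}
R[\pt]=\pm je,\qquad jRe^*=\pm([B]-[\pt]),\qquad R[B^*]=0,\\
R_\sigma[\pt]=0,\qquad R_\sigma[B^*]=\pm([B]-[\pt]).
\end{gather*}
\end{Lem}
\begin{proof}
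By Lemma~\ref{Transfer}(a), every value of $R$ or $R_\sigma$ has degree $0$.

Up to sign, $R[\pt]$ is the class of a line of $B$, which is $\pm je$ by
Theorem~\ref{Index}. Likewise $\pm je^*$ is the class of the pencil of the
subplane at a point $a$. Its transfer is the class of the blow-up $B_a$, whose
image in $W(B)$ is $\pm[B]$ modulo a point class. Since this image has degree
$0$, the second formula follows. Next, $\pm R[B^*]$ is the image of $[F_0]$ in
$W(B)$. It vanishes by Lemma~\ref{Transfer}(a) for the other bundle $F_0\to B$.

Up to sign, $R_\sigma[\pt]$ is the class of a fixed line of $P$, which vanishes
by Lemma~\ref{BaerVanishing}. Finally, $\pm R_\sigma[B^*]$ is the image of
$[E]$ under $E\to P$. This map is a homeomorphism over $P-B$. Over the simply
connected space $B$ it is the bundle $F_0\to B$. Hence the cone $N$ in
Lemma~\ref{Classes}(b) is $\RR_B[-4]$, and $R_\sigma[B^*]=\pm[P]\pm[B]$. Now
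use Lemma~\ref{BaerVanishing} and the vanishing of the degree.
\end{proof}

\begin{Lem}\label{Shape}
Let $Q$ be $R$ or $R_\sigma$. There are $a_0,a_1,a_2\in\QQ$, depending on $Q$,
such that for all $z\in W(B^*)$,
\[
(Qz)_0=0,\qquad(Qz)_1=a_0z_0+a_1z_1+a_2z_2,\qquad(Qz)_2=-a_0z_1-a_1z_2 .
\]
\end{Lem}
\begin{proof}
Let $t^*:H^*(F_0;\QQ)\to H^*(B^*;\QQ)$ be as in Lemma~\ref{Transfer}(b), for
the bundle which defines $Q$. Then $(Qz)_k=\langle t^*(x^k),\ch z\rangle$. We
have $t^*(1)=0$ by Lemma~\ref{Transfer}(a). Write $t^*(x)=a_0+a_1y+a_2y^2$.
Linearity gives
\[
t^*(x^2)=t^*(-xy-y^2)=-y\,t^*(x)=-a_0y-a_1y^2 .\qedhere
\]
\end{proof}

\begin{Lem}\label{Theta}
There is an isomorphism $\Theta:W(B)\to W(B^*)$ which preserves coordinates.
\end{Lem}
\begin{proof}
Let $\mathcal P^1$ be the Steenrod power modulo $3$, and write
$\mathcal P^1x=\kappa x^2$ and $\mathcal P^1y=\kappa^*y^2$. In
$H^*(F_0;\ZZ/3)$ we have $xy^2=-x^2y\neq0$. Applying $\mathcal P^1$ to
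$x^2+xy+y^2=0$ gives $(\kappa-\kappa^*)x^2y=0$, so $\kappa=\kappa^*$.

The stable attaching maps of the top cells of $B$ and $B^*$ lie in
$\pi_3^s=\ZZ/24$, and $\mathcal P^1$ detects $\pi_3^s\otimes\Lambda=\ZZ/3$.
Hence, after inverting $2$, there is a stable homotopy equivalence between $B$
and $B^*$ which matches $x,x^2$ with $y,y^2$. It induces $\Theta$, because
$W_*$ is a homology theory with values in $\Lambda$-modules.
\end{proof}

\begin{Thm}\label{Baer}
We have $j=1$. Hence the lines of $P$ are homeomorphic to $\Sp^8$.
\end{Thm}
\begin{proof}
Let $a_0,a_1,a_2$ be the coefficients of $R$ in Lemma~\ref{Shape}, and let
$b_0,b_1,b_2$ be those of $R_\sigma$. Lemma~\ref{Values} gives $a_0=\pm j$ and
$b_0=0$. Put $v=Re^*$. Then $jv=\pm([B]-[\pt])$, and $v$ has the coordinates
$(0,a_1,-a_0)$.

The same argument for the dual of the subplane gives an element
$v^*\in W(B^*)$ with $jv^*=\pm([B^*]-[\pt])$ and $v_2^*=\pm j$. We choose its
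sign so that $v^*_2=-a_0$. By Lemma~\ref{Values},
\[
Rv^*=\pm e,\qquad R_\sigma v^*=\varepsilon v\quad\text{with }\varepsilon=\pm1 .
\]
The last coordinate of the first equation reads $a_0v_1^*+a_1v_2^*=0$. Thus
$v_1^*=a_1$, which means that $\Theta v=v^*$. The last coordinate of the second
equation reads $-b_1v_2^*=\varepsilon v_2$. Thus $b_1=-\varepsilon$, and so
$R_\sigma e^*=-\varepsilon e$.

The endomorphism $S=\varepsilon\,\Theta R_\sigma$ of $W(B^*)$ therefore
satisfies
\[
Sv^*=v^*,\qquad Se^*=-e^* .
\]
Comparing coordinates, we have $w^*=\pm v^*/j+\lambda e^*$ for some
$\lambda\in\QQ$. Hence $\pm v^*/j=\frac12(w^*+Sw^*)$ lies in $W(B^*)$. Applying
$R$, we find that $e/j$ lies in $W(B)$. But $e$ belongs to a basis of $W(B)$.
So $j$ is a unit in $\Lambda$, and $j=1$.
\end{proof}

This completes the proof of Theorem~B. If the lines are spheres, then $P$,
$P^*$ and $F$ are manifolds by (P2). Together with Theorem~\ref{Reflection},
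this proves Theorem~A. For group actions it has the following consequence.

\begin{Cor}
Let a Lie group $G$ act continuously and faithfully by collineations on a
compact connected projective plane of finite dimension. If the identity
component $G^\circ$ is not contractible, then the point space is a manifold.
\end{Cor}
\begin{proof}
A maximal compact subgroup of $G^\circ$ is connected and nontrivial. So it
contains a circle, and hence an involution.
\end{proof}

\section{A historical review}\label{History}

The topology of compact projective planes was taken up in the 1950s by
Salzmann and by Freudenthal \cite{Fr}. L\"owen \cite{Lo} determined the
possible finite dimensions and the homotopy type of the lines without
assuming that they are manifolds. The monograph \cite{CPP} gives a full
account. Salzmann's survey \cite{Sa} records in 1.1 that the manifold question
for lines is open when $m=4,8$.

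Positive answers were known under further hypotheses. One is the presence of a
closed Baer subplane when $m=4$, see \cite{Sa} 1.2. For $m=8$ that argument
only reduces the question to the subplane, and Section~5 supplies the missing
step for fixed subplanes of involutions. Another is the presence of a large
group. A typical use of Szenthe's theorem in the form \cite{HK} is
\cite{Sa} 1.7, where the group has dimension at least~$10$. We know of no
earlier result that derives the manifold property from a reflection, or from a
finite group when $m=8$.

Kramer \cite{Kr2} showed that the point space of a smooth projective plane is
homeomorphic to a classical one. In \cite{Kr3} he classified all closed simply
connected topological manifolds with the homology of a projective plane.
Theorem~A places the point space of every plane with an involution and
$m\geq2$ in this list. It does not say which members of the list occur.

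Witt groups of sheaves were studied as a homology theory by Woolf \cite{Wo},
and Ranicki and Weiss \cite{RW} built a related theory from singular simplices.
The categories $T(X)$, the cutoff argument and the use of cofinality for them
are due to \cite{OAI}. We do not use the main theorem of that paper.
Theorem~\ref{Localization} is modeled on the localization behind the
$G$-signature theorem \cite{AS}, which was extended to stratified singular
spaces in \cite{CSW}. For a smooth manifold, Lemma~\ref{Exchange} reflects the
classical fact that the signature of the exchange involution is the Euler
characteristic. The view of Quinn's index as the degree zero term of the
$L$-class is standard, see \cite{Q3,BFMW}, and Theorem~\ref{Index} is its
integral form in the groups used here.

\end{document}
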